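\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\hH}{\widehat H}
\newcommand{\eps}{\varepsilon}
\newcommand{\lab}[1]{\mathsf{#1}}

\begin{document}
\title{A non-uniform extension of Vizing's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the 1980s Berge conjectured a generalization of Vizing's Theorem: for every linear hypergraph $H$, the family $\hH$ of all non-empty subsets of its edges has chromatic index equal to its maximum degree $\Delta$. We disprove this conjecture and determine by how much it can fail. The chromatic index is always at most $(\beta+o(1))\Delta$, where $\beta=1.3137\ldots$ is an explicit constant, and $\beta$ is best possible. On the other hand, we prove the conjecture for every $k$-uniform $H$ whose maximum degree is large in terms of $k$. This follows from an exact theorem for hereditary families with small codegrees, which holds for any number of vertices and gives a $1$-factorization whenever the family is regular.
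\end{abstract}

\section{Introduction}

A \textit{hypergraph} is a family of non-empty subsets, called edges, of a finite vertex set. Its \textit{rank} is the largest size of an edge, and the \textit{codegree} of two vertices is the number of edges containing both. It is \textit{linear} if all codegrees are at most one, and \textit{hereditary} if every non-empty subset of an edge is an edge. The \textit{hereditary closure} $\hH$ of $H$ consists of all non-empty subsets of edges of $H$. The \textit{chromatic index} $\chi'(\F)$ is the least number of matchings that partition $\F$, and it is at least the maximum degree $\Delta(\F)$. For a regular hypergraph, equality means that $\F$ is \textit{$1$-factorable}, that is, it can be partitioned into perfect matchings.

Which hereditary families satisfy $\chi'=\Delta$? Baranyai \cite{Bar} determined the chromatic index of complete uniform hypergraphs. The $1$-factorability of their hereditary closures $K_n^{\le k}$ was settled by Brouwer and Tijdeman \cite{BT} and by He, Huang and Ma \cite{HHM}; see Gao and Li \cite{GL} for other unions of levels. He, Huang and Ma asked which regular hereditary families are $1$-factorable. One motivation is that $\chi'=\Delta$ forces some largest intersecting subfamily to be a star. Chv\'atal conjectured this weaker property for all hereditary families, and it was recently proved by Chang, Liu and Liu \cite{CLL}.

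The other classical answer to the question is Vizing's Theorem. Taking the closure of a graph adds one singleton at each vertex, so the theorem can be stated as follows.

\begin{theorem}[Vizing \cite{Viz}]
Every graph $G$ satisfies $\chi'(\widehat G)=\Delta(\widehat G)$.
\end{theorem}

Berge proposed that the size of the edges is irrelevant here.

\begin{conjecture}[Berge \cite{Be1,Be2}]\label{conj}
Every linear hypergraph $H$ satisfies $\chi'(\hH)=\Delta(\hH)$.
\end{conjecture}

To our knowledge, the conjecture had been verified only for special classes, such as certain Steiner systems (see \cite{GT}). When the rank is fixed, the theorems of Pippenger and Spencer \cite{PS} and Kahn \cite{Kahn} give $\chi'(\hH)=(1+o(1))\Delta(\hH)$.

We show that Conjecture \ref{conj} is false, even asymptotically, and find the bound that replaces it. Let $\kappa=1.5936\ldots$ be the positive root of $1-e^{-\kappa}=\kappa/2$, and put
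$$\beta=1+\frac1{2\kappa}=1.3137\ldots$$

\begin{theorem}\label{thm_ratio}
For every $\eps>0$ there is $\Delta_0$ such that every linear hypergraph $H$ with $\Delta(\hH)\ge\Delta_0$ satisfies
$$\chi'(\hH)\le(\beta+\eps)\Delta(\hH).$$
If $H$ is uniform, then $\beta$ can be replaced by $2/\kappa=1.2550\ldots$. Both constants are best possible.
\end{theorem}

Theorem \ref{thm_ratio} makes no assumption on the rank. When the degree is large compared with the rank, we obtain an exact result, which is not limited to closures of linear hypergraphs.

\begin{theorem}\label{thm_exact}
For every $k\ge3$ there are $c>0$ and $\Delta_0$ with the following property. Let $\F$ be a hereditary family of rank at most $k$ and maximum degree $\Delta\ge\Delta_0$. Suppose that all codegrees are at most $\Delta^c$, and that every vertex lies in at most $\Delta-\Delta^{1-c}$ sets of size two. Then $\chi'(\F)=\Delta$. In particular, if $\F$ is regular, then it is $1$-factorable.
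\end{theorem}

Some codegree condition is needed. For large $n\equiv1\pmod3$, the family $K_n^{\le3}$ has codegrees about $\sqrt{2\Delta}$ and is not $1$-factorable \cite{BT,HHM}. In contrast with factorization theorems for dense hypergraphs such as \cite{CGL}, the number of vertices in Theorem \ref{thm_exact} may be arbitrarily large compared with $\Delta$.

If $H$ is linear and its edge sizes lie between $3$ and $k$, then $\hH$ has codegrees at most $2^{k-2}$, and at most two thirds of the sets at any vertex are pairs. This gives the following.

\begin{corollary}
Conjecture \ref{conj} holds for every linear hypergraph with edge sizes between $3$ and $k$ and maximum degree at least $d_0(k)$. In particular, the hereditary closure of every Steiner system $S(2,k,n)$ with $n\ge n_0(k)$ is $1$-factorable.
\end{corollary}

Section \ref{sec_tools} collects the probabilistic tools. We prove Theorem \ref{thm_ratio} in Section \ref{sec_ratio} and Theorem \ref{thm_exact} in Section \ref{sec_exact}, and close with some open problems.

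\section{Probabilistic tools}\label{sec_tools}

We use Chernoff's bound, the bounded differences inequality for product spaces and for random permutations \cite{McD}, and the following form of the Local Lemma \cite{MR}. A finite collection of bad events can be avoided if, for each of them, its probability and the probabilities of its neighbors in a dependency graph add up to at most $1/4$.

Let $X$ be a sum of $N$ terms with values in $[0,1]$. Suppose that the terms are functions of independent variables, each of which influences at most $s$ terms. Finner's inequality \cite{Fin} and Hoeffding's lemma give (compare \cite{GLSS})
\begin{equation}\label{eq_read}
\Pr(|X-\mathbb EX|\ge t)\le2\exp\left(-2t^2/(sN)\right).
\end{equation}

In our coloring arguments there is a large parameter $D$, and each vertex has at most $D$ neighbors. Each vertex carries $D^{O(1)}$ bad events, all determined by random choices made within bounded distance of it. We call such an event \textit{negligible} if its probability is $\exp(-\Omega(\log^2D))$. By the Local Lemma, negligible events can be avoided simultaneously. By \eqref{eq_read}, a deviation of $D^{2/3}$ is negligible for a sum of $O(D)$ bounded terms with $s\le D^{1/10}$.

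\begin{lemma}\label{lem_select}
Suppose that each of finitely many demands has a non-empty list of options, each option being a set of at most $r$ resources. Define the load of a resource to be the expected number of times it is used when every demand takes a uniformly random option. If all loads are at most $1/(8r)$, then the demands can be given pairwise disjoint options.
\end{lemma}

\begin{proof}
Choose the options independently. A bad event is that two specified intersecting options of different demands are both chosen. The bad events involving one demand have total probability at most $1/8$, so the Local Lemma applies.
\end{proof}

We also need the nibble with reserves of Delcourt and Postle.

\begin{theorem}[Delcourt and Postle \cite{DP1}, see also \cite{DP2}]\label{thm_DP}
For every $r\ge2$ and $\xi>0$ there is $\zeta>0$ such that the following holds for large $M$. Let $A,B_1,B_2$ be disjoint sets. For $i=1,2$ let $G_i$ be a multihypergraph of rank at most $r$ on $A\cup B_i$, where each edge of $G_2$ has exactly one vertex in $A$. Suppose that\\
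(i) all codegrees in $G_1\cup G_2$ are at most $M^{1-\xi}$,\\
(ii) in $G_1$ all degrees are at most $M$, and those in $A$ are at least $(1-M^{-\xi})M$,\\
(iii) in $G_2$ the degrees in $B_2$ are at most $M$, and those in $A$ are at least $M^{1-\zeta}$.\\
Then $G_1\cup G_2$ has a matching that covers $A$.
\end{theorem}

We use it in a weighted form, in which degrees and codegrees are sums of edge weights.

\begin{lemma}\label{lem_nibble}
For every $r\ge2$ there is $\zeta>0$ such that, for large $D$, the conclusion of Theorem \ref{thm_DP} holds if the edges have weights at least $1/(2D)$ and (i)--(iii) are replaced by the following:\\
(i) all codegrees are at most $D^{-1/4}$,\\
(ii) in $G_1$ all degrees are at most $1+D^{-1/4}$, and those in $A$ are at least $1-D^{-1/4}$,\\
(iii) in $G_2$ the degrees in $B_2$ are at most $1$, and those in $A$ are at least $D^{-\zeta}$.
\end{lemma}

\begin{proof}
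Replace an edge of weight $x$ by $\lfloor D^2x\rfloor\ge(1-2/D)D^2x$ copies. Then apply Theorem \ref{thm_DP} with $\xi=1/9$ and $M=\lceil(1+D^{-1/4})D^2\rceil$.
\end{proof}

A \textit{slot} is a pair $(v,\alpha)$ consisting of a vertex and a color. For a set $S$ and a color $\alpha$, write
$$[S,\alpha]=\{S\}\cup\{(v,\alpha):v\in S\}.$$
A family of pairwise disjoint sets $[S,\alpha]$ is the same thing as a proper partial edge-coloring.

\section{Determining the largest ratio}\label{sec_ratio}

\subsection{Lower bound}

A typical subset of an edge contains half of its vertices. So a $1$-factorization of $\hH$ needs many covers of the vertex set by edges of $H$ in which the average vertex is covered only about twice. Such covers need not exist.

\begin{example}\label{ex}
Let the vertices of $H$ be the lines of the affine space $\mathbb F_3^4$. For each of the $81$ points, take the $40$ lines through it as an edge. Then $H$ is linear, and $\hH$ is regular of degree $\Delta=3\cdot2^{39}-2$. A subset of $\mathbb F_3^4$ containing no line has at most $20$ points \cite{Pel}, so every perfect matching of $\hH$ has at least $61$ members. Since $61\Delta>81\cdot2^{40}>|\hH|$, the family $\hH$ is not $1$-factorable.
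\end{example}

To reach $\beta$ we use a random construction with two edge sizes.

\begin{lemma}\label{lem_lower}
There are linear hypergraphs $H$ with $\Delta(\hH)\to\infty$ and $\chi'(\hH)\ge(\beta-o(1))\Delta(\hH)$. There are uniform ones with $\Delta(\hH)\to\infty$ and $\chi'(\hH)\ge(2/\kappa-o(1))\Delta(\hH)$.
\end{lemma}

\begin{proof}
Let $d=2^j\to\infty$ and $\delta=d^{-3}$. Let $n$ be even and large in terms of $d$, and let $m=N_1n/2=N_2(n+j)$ be large in terms of $n$. Start with disjoint sets: $N_1$ \textit{light} edges, each with $n/2$ \textit{inner} and $n/2$ \textit{outer} points, and $N_2$ \textit{heavy} edges, each with $n+j$ points. Partition the $m$ inner points at random into groups of size $d$, and match the $m$ outer points at random with the points of the heavy edges. Identify each group, and each matched pair, to a single vertex.

The expected number of vertices that contain two points of one edge, or are one of two vertices common to two edges, is bounded independently of $m$. Undo the identifications at these vertices. The result is a linear hypergraph $H$ with $\Delta(\hH)\le(d+1)2^{n-1}$. We may assume that for every family $X$ of $xN_1$ light edges and every family $Y$ of $yN_2$ heavy edges,
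\begin{enumerate}
\item[(P1)] the inner points of $X$ occupy at most $(1-(1-x)^d+\delta)m/d$ vertices,
\item[(P2)] at most $(x(1-y)+\delta)m$ outer points of $X$ lie in no edge of $Y$.
\end{enumerate}
Indeed, before the identifications are undone, the expectations are given by these expressions with $o(1)$ in place of $\delta$, as $m\to\infty$. Exchanging two points changes either count by at most two. Hence a deviation of $\delta m/(2d)$ has probability $\exp(-\Omega(\delta^2m/d^2))$, while there are at most $2^{3m/n}$ choices of $X$ and $Y$.

Call a subset of a heavy edge \textit{typical} if it contains at least a $1/2-\delta$ fraction of that edge. Call a subset of a light edge typical if it contains at least this fraction both of its inner points and of its outer points. As $n$ is large, a $1-o(1)$ fraction of the subsets of each edge are typical.

Consider a matching of $\hH$ with $aN_1/d$ typical subsets of light edges and $bN_2$ typical subsets of heavy edges. We claim that
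\begin{equation}\label{eq_dual}
a\le\kappa+o(1)\qquad\text{and}\qquad b+\frac a{2\kappa}\le2+o(1).
\end{equation}
Let $X$ consist of the light edges containing at least one of these sets, so $x\le a/d$. The sets cover at least $(1/2-\delta)am/d$ inner vertices. By (P1) we get first $a\le3$, and then
$$(1/2-\delta)a\le1-(1-a/d)^d+\delta.$$
This gives $a\le\kappa+o(1)$.

A heavy edge contains at most two disjoint typical sets. Let $Y$ consist of the heavy edges in which the matching has two, so $b\le1+y$. At most $2\delta m$ vertices in edges of $Y$ remain for the light sets, which need at least $(1/2-\delta)am/d$ outer points. By (P2),
$$(1/2-\delta)a\le(1-y)a+3\delta d,$$
and so $a(y-1/2)\le6/d^2$. Thus either $a\le6/d$ and $b\le2$, or $b\le3/2+1/d$. In both cases \eqref{eq_dual} follows.

Over the color classes of any edge-coloring, both $a$ and $b$ add up to $(1-o(1))d2^n$. Hence $2\chi'(\hH)\ge(\beta-o(1))d2^n$, as required. For the uniform case, delete the heavy edges and use only $a\le\kappa+o(1)$.
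\end{proof}

\subsection{Sharing the vertices using network flow}

For the upper bound, each color is offered to a random collection of edges, which then share out the vertices. Linearity ensures that the share of each edge is a binomial random subset of it.

Fix a small $\eps>0$. Choose $\delta>0$ small in terms of $\eps$, then $k$ large in terms of $\delta$, and let $D=\Delta(\hH)$ be large in terms of $k$. Put
$$q=\frac12+\delta,\qquad T=\left\lceil(1+\eps)\frac{2D}\kappa\right\rceil,\qquad T_0=\left\lceil\Big(1-\frac3{2\kappa}\Big)D\right\rceil.$$
An edge $e$ of $H$ is \textit{large} if $|e|>k$, and \textit{small} otherwise. For a large edge let $p_e=(1+\delta)2^{|e|}/T$. Let $D_v=\sum_{e\ni v}(2^{|e|-1}-1)\le D$. Here and in the next display the sums are over large edges. Our choice of constants gives
\begin{equation}\label{eq_p}
\sum_{e\ni v}p_e\le(\kappa-\eps)\frac{D_v}D\qquad\text{and}\qquad\sum_{e\ni v}p_e-\frac{2T_0}T\le\frac32-\eps.
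\end{equation}
Call a large edge \textit{dominant} if $p_e>1$. Since $\kappa<2$, dominant edges are pairwise disjoint.

Give the large edges independent random states. An edge that is not dominant is \textit{active} with probability $p_e$, and \textit{idle} otherwise. A dominant edge is \textit{full} with probability
$$f_e=\max\{0,\ p_e-1-2T_0/T\},$$
and active otherwise. The next lemma adapts the fair contention resolution of Feige and Vondr\'ak \cite{FV}.

\begin{lemma}\label{lem_share}
For every vertex $v$ there is a randomized rule, depending only on the states of the large edges through $v$, with the following properties. It gives $v$ to the full edge through $v$ if there is one, and otherwise to at most one active edge through $v$. Each large edge through $v$, conditioned on being active, receives $v$ with probability exactly $q$.
\end{lemma}

\begin{proof}
Form a network with a node for each large edge through $v$, and a node for each assignment of states to these edges in which none is full. Join the source to each assignment, with its probability as the capacity. Join each assignment to its active edges, with infinite capacity. Join each edge $e$ to the sink, with capacity $q\Pr(e\text{ is active})$. A flow that saturates the arcs into the sink is the required rule. By the Max-Flow Min-Cut Theorem, it suffices to show that every set $F$ of large edges through $v$ satisfies
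\begin{equation}\label{eq_hall}
\Pr(\text{no edge at $v$ is full and some edge of $F$ is active})\ge q\sum_{e\in F}\Pr(e\text{ is active}).
\end{equation}
Let $f$ be the probability that some edge at $v$ is full, and let $y$ be the sum of $p_e$ over the non-dominant edges of $F$. If $f>0$, then \eqref{eq_p} gives $y\le1/2$ and $1-f\ge1/2+\eps+y$.

Suppose first that $F$ contains no dominant edge. It is enough to have $(1-f)(1-e^{-y})\ge qy$. If $f=0$, this holds because $y\le\kappa-\eps$, and $(1-e^{-y})/y$ is strictly decreasing and equals $1/2$ at $\kappa$. If $f>0$, it holds because
$$(1-f)(1-e^{-y})\ge(1/2+\eps+y)(1-y/2)y\ge(1/2+\eps)y.$$

If $F$ contains a dominant edge, then \eqref{eq_hall} reads $(1-q)(1-f)\ge qy$. This follows from $y\le0.6(1-f)$, which holds for $f=0$ since $y<\kappa-1$, and for $f>0$ since $1-f\ge2y$.
\end{proof}

Apply these rules with independent randomness at different vertices, and call a vertex \textit{free} if it is given to no edge. Two vertices of an edge lie in no other common edge. This has two consequences.
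\begin{enumerate}
\item[(I1)] Conditioned on being active, a large edge receives a \textit{$q$-random} subset of itself, that is, it receives each of its vertices independently with probability $q$.
\item[(I2)] The vertices of a small edge are free independently of each other.
\end{enumerate}
A dominant edge receives a given vertex with probability $f_e+q(1-f_e)\le q(1+f_e)\le qp_e$. So by \eqref{eq_p}, the probability $\phi_v$ that $v$ is free satisfies
\begin{equation}\label{eq_free}
\phi_v\ge1-0.8D_v/D\ge0.2.
\end{equation}

Next we show that the shares of an edge have room for its subsets.

\begin{lemma}\label{lem_cube}
Let $n$ be large in terms of $\delta$, and let $\mathcal A$ be a union of levels of $2^{[n]}$. Take at least $|\mathcal A|+\delta2^n/4$ independent $q$-random subsets of $[n]$, called samples. With probability $1-\exp(-e^{\Omega(n)})$, the members of $\mathcal A$ can be assigned to distinct samples that contain them.
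\end{lemma}

\begin{proof}
Let $t=(1/2+3\delta/4)n$. A set $A$ with $|A|>t$ is equal to a given sample with probability
$$2^{-n}(1+2\delta)^{|A|}(1-2\delta)^{n-|A|}\ge2^{-n}e^{\delta^2n/2}.$$
So, with the required probability, all these sets occur among the first $\lfloor\delta2^n/8\rfloor$ samples.

There remain $N\ge|\mathcal A|+\delta2^n/8$ samples. Call a sample $S$ good if $|S|\ge t+\delta n/8$, which happens with probability $1-o(1)$. If $S$ is good, $A\in\mathcal A$, $A\subseteq S$ and $|A|=i\le t$, give the pair $(A,S)$ the weight
$$\frac{1+\delta/8}N\binom ni\Big/\binom{|S|}i.$$
The total weight at a sample is at most $(1+\delta/8)|\mathcal A|/N\le1$. Given $|S|$, the probability that $A\subseteq S$ is $\binom{|S|}i/\binom ni$. Thus the expected total weight at $A$ is $1+\delta/8-o(1)$.

Every single weight is $e^{-\Omega(n)}$. For $i\le n/4$ this is because $\binom ni/N$ is that small, and for $i>n/4$ it is because $\binom{|S|}i\ge2^{\delta n/8}$. By Chernoff's bound, with the required probability every $A\in\mathcal A$ of size at most $t$ has total weight at least one. Hall's Theorem now gives the assignment.
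\end{proof}

\subsection{Proof of Theorem \ref{thm_ratio}}

By Lemma \ref{lem_lower}, only the upper bounds remain. We use at least $D$ colors, so the singletons can be colored last, and we ignore them. Run the experiment above independently for each of $T$ colors. Take $T_0$ further colors, in which every dominant edge is full.

\medskip\noindent\textit{Large edges.}
Say that a large edge \textit{fails} if its subsets cannot be properly colored using only the slots it has received. We claim that an edge $e$ of size $n>k$ fails with probability at most $e^{-n^2}$.

If $e$ is not dominant, it is active in at least $(1+\delta/4)2^n$ colors, except with probability $\exp(-\Omega(2^n))$. We then apply (I1) and Lemma \ref{lem_cube} with $\mathcal A=2^e$.

Now let $e$ be dominant. Suppose that it is full in $N'$ colors, including the $T_0$ further ones, and active in $N$ colors. The expectation of $2N'+N$ is $2T_0+(1+f_e)T\ge(1+\delta)2^n$. So $2N'+N\ge(1+\delta/2)2^n$, except with probability $\exp(-\Omega(2^n))$. A color in which $e$ is full can be given to two complementary subsets of $e$. Use these colors on complementary pairs of whole levels for as long as possible. If any levels remain, their union $\mathcal A$ satisfies
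$$|\mathcal A|\le2^n-2N'+2\binom n{\lfloor n/2\rfloor}\le N-\delta2^n/4,$$
and Lemma \ref{lem_cube} applies again. This proves the claim.

Let $L=\frac1{10}\log_2D$. The failure of an edge of size greater than $L$ is negligible. For a vertex $v$ and $k<n\le L$, it is also negligible that more than $e^{-n^2}D+D^{2/3}$ edges of size $n$ through $v$ fail. To see this, condition on the event that in each color at most $\log^2D$ edges through $v$ are active. The complement of this event is negligible, so the conditioning changes the expected number of failures by $o(1)$. The colors remain independent, and changing the outcome of one color affects at most $2\log^2D$ of the edges in question. The bounded differences inequality now gives the assertion.

Suppose that none of these bad events occurs. Color the subsets of the failed edges greedily with new colors, taking the edges in order of decreasing size. Each set meets at most
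$$\sum_{k<n\le L}n2^n\big(e^{-n^2}D+D^{2/3}\big)<\eps D-1$$
earlier sets, so at most $\eps D$ new colors are used.

\medskip\noindent\textit{Small edges.}
As part of the same experiment, mark each free slot in the first $T$ colors as \textit{main} with probability $0.9$, and as \textit{reserve} otherwise. Let $A$ consist of the subsets of small edges of size at least two, let $B_1$ consist of the main slots, and $B_2$ of the reserve slots. For $S\in A$, put $[S,\alpha]$ into $G_1$ if all its slots are main, with weight $1/(T\prod_{u\in S}0.9\phi_u)$. Put it into $G_2$ if all its slots are reserve, with weight $1/D$.

All codegrees are $O(1/D)$, and the degrees in $B_2$ are at most one. By (I2), each $S\in A$ has expected degree $1$ in $G_1$ and $\Omega(1)$ in $G_2$. If $(v,\alpha)$ is main,its degree is
$$\frac1{0.9\phi_vT}\sum_{S\in A,\ S\ni v}\ \prod_{u\in S\setminus\{v\}}\frac{\mathbf 1[(u,\alpha)\text{ is main}]}{0.9\phi_u}.$$
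By (I2), \eqref{eq_free} and $D\le0.8T$, this expression has expectation at most $(D-D_v)/(0.9\phi_vT)\le8/9$. Every edge of $H$ has at most $\log_2D+1$ vertices, so in all these sums each random choice influences $O(\log D)$ terms. By \eqref{eq_read}, it is negligible that one of these degrees deviates by $D^{-1/3}$.

Avoid all the negligible events above at once. Then Lemma \ref{lem_nibble} colors $A$ using free slots only. In total we have used at most $T+T_0+\eps D\le(\beta+3\eps)D$ colors, and $\eps$ was arbitrary.

If $H$ is uniform and has no dominant edge, the $T_0$ further colors are not needed, which gives the constant $2/\kappa$. If it has a dominant edge, then all its edges are dominant and hence disjoint. Pairing complementary subsets then gives $\chi'(\hH)=D$. \qed

\section{Finding exact colorings}\label{sec_exact}

To prove Theorem \ref{thm_exact} we color the sets of size at least three, complete the color classes with pairs, and apply Vizing's Theorem to what is left. This plan is borrowed from the proof of the Erd\H{o}s--Faber--Lov\'asz conjecture \cite{EFL}. Here all but one of these color classes will be made perfect, although the graph of pairs may be very sparse and may have many parity obstructions. We get around them by using heredity. A vertex $v$ can be covered in one color either by a triple $vab$ or by a pair. In the second case the pair $ab$ takes the place of the triple, and the triple moves to the next color.

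\subsection{A matching lemma and two reductions}

\begin{lemma}\label{lem_tutte}
Let $G$ be a graph with maximum degree at most $h$ and minimum degree at least $h/2+1$. Suppose that $G$ has a family of edge-disjoint triangles in which each vertex $v$ lies in $t(v)$ triangles, where $\deg(v)+2t(v)\ge h$. If every vertex has at least two neighbors in a set $O$, then $G$ has a matching that covers all vertices outside $O$.
\end{lemma}

\begin{proof}
Fix a set $X$ of vertices, and let $C$ be a component of $G-X$ that avoids $O$. Charge to $C$ the ends in $X$ of the edges leaving $C$. If $C=\{v\}$, also charge both ends of the edge opposite to $v$ in each of its triangles. No end of an edge is charged twice.

Let $m$ be the minimum degree. If $|C|=1$, the charge is at least $h$ by assumption. If $2\le|C|\le m-1$, it is at least $|C|(m-|C|+1)\ge2(m-1)\ge h$. If $|C|\ge m$, it is at least $2m$, because all neighbors of $C$ in $O$ lie in $X$. So there are at most $|X|$ such components.

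Add a new vertex to $O$ if the order of $G$ is odd, and make $O$ a clique. In the new graph, deleting any set $X$ leaves at most $|X|+1$ components, and hence by parity at most $|X|$ odd ones. Tutte's Theorem gives a perfect matching, from which we discard the added edges.
\end{proof}

Let $\zeta$ be given by Lemma \ref{lem_nibble} for $r=k+1$, and take $c=\min\{\zeta,1/100\}/(200k)$. Let $\F$ be as in Theorem \ref{thm_exact}. Put $K=\Delta^c$ and $D=\Delta-1$. Let $\mathcal E$ consist of the members of $\F$ of size at least two, and call a set \textit{big} if it has size at least three. It suffices to color $\mathcal E$ with $D+1$ colors.

First, we may assume that all degrees in $\mathcal E$ lie between $D-2$ and $D$. Otherwise take three disjoint copies of $\F$. For each vertex of degree less than $D-2$ in $\mathcal E$, add the triple of its copies together with its three pairs, and repeat. This keeps the codegrees at most $K$. By the hypothesis on pairs, every vertex now lies in at least $D/(4K)$ big sets. Each of these contains a triple through the vertex, and a triple lies in at most $K$ sets. So every vertex lies in at least $D/K^3$ triples.

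Second, it suffices to prove the following lemma.

\begin{lemma}\label{lem_perfect}
For some $T\le D$ there is a proper partial coloring of $\mathcal E$ with colors $1,\dots,T$ in which all big sets are colored, and each of the colors $1,\dots,T-1$ forms a perfect matching.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{thm_exact}, assuming Lemma \ref{lem_perfect}:}
Add uncolored pairs to color $T$ for as long as possible. The pairs still uncolored form a graph of maximum degree at most $D+1-T$. Its vertices of degree $D+1-T$ are missed by color $T$, so they form an independent set. By the theorem of Vizing and Fournier \cite{Fou}, a graph of maximum degree at most $m$ whose vertices of degree $m$ are independent is $m$-edge-colorable. Thus $D+1-T$ new colors finish the coloring. \qed

\subsection{Proof of Lemma \ref{lem_perfect}}

Set
$$\theta=K^{-2},\quad\sigma=K^{-11},\quad\eta=K^{-40},\quad\tau=\sigma^2\eta,\quad T=\left\lfloor\frac{(1-3\theta-\tau)D}{1-\eta}\right\rfloor.$$
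Then $D/2\le T\le D$. Note that $K^{100k}\le D^{\min\{\zeta,1/100\}}$. In particular, an error $O(D^{2/3})$ in a count of size at least $DK^{-100k}$ is a relative error of at most $D^{-0.3}$.

\medskip\noindent\textit{Step 1. Splitting the sets.}
For a pair $uv\in\mathcal E$ let $w(uv)=\sum1/(|S|-1)$, summed over all $S\in\mathcal E$ containing $uv$. Then $1\le w(uv)\le K$, and $\sum_uw(uv)$ is the degree of $v$ in $\mathcal E$. Make the following choices independently.

Put each $S\in\mathcal E$ into exactly one of the classes $\mathcal W,R_1,R_2,R_3,\mathcal N$. It goes into $\mathcal W$ with probability $\tau$, into each $R_i$ with probability $\theta w(S)$ if it is a pair, and into $\mathcal N$ otherwise. Let each pair point to a uniformly random triple of $\mathcal E$ containing it, if there is one. Give each vertex a uniformly random \textit{parity}, even or odd.

A triple is \textit{selected} if its three pairs lie in $R_1$ and all point to it. This has probability at least $K^{-9}$. The selected triples give edge-disjoint triangles in the graph $R_1$. Let $\mathcal K$ be the partition of $R_1$ into these triangles and the remaining single edges; we call its members \textit{cliques}.

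In the counts below, each choice influences at most $K$ terms. So we can fix the choices in such a way that, for every vertex $v$ and each parity $\pi$:
\begin{enumerate}
\item[(A1)] $v$ has degree $(1-3\theta-\tau)D+O(D^{2/3})$ in $\mathcal N$, at most $2\tau D$ in $\mathcal W$, and at least $\theta D/2$ in $R_2$;
\item[(A2)] $v$ has $\theta D/2+O(D^{2/3})$ neighbors of parity $\pi$ in $R_1$, and lies in at least $DK^{-12}/2$ triangles of $\mathcal K$;
\item[(A3)] there are at least $\tau DK^{-5}/8$ triples $vab\in\mathcal W$ with $ab\in R_3$ and $a,b$ of parity $\pi$.
\end{enumerate}

\noindent\textit{Step 2. Labeling the slots.}
For each vertex $v$, split the integers into blocks $\{\alpha,\alpha+1\}$, where $\alpha$ has the parity of $v$. Label all blocks independently:
$$\begin{array}{c|ccccc}
\text{label}&\lab M&\lab P&\lab Q&\lab O&\lab C\\\hline
\text{probability}&1-\eta&\sigma\eta&\sigma\eta&\sigma^3\eta&(1-2\sigma-\sigma^3)\eta
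\end{array}$$
For $1\le\alpha\le T$, the slot $(v,\alpha)$ inherits the label of its block. We fix the labels so that the following counts are within $D^{2/3}$ of their expectations.
\begin{enumerate}
\item[(B1)] For $S\in\mathcal E$, the number of colors in which the slots of $S$ have prescribed labels.
\item[(B2)] For a slot $(v,\alpha)$, the number of sets $S\ni v$ of a prescribed kind for which the slots $(u,\alpha)$, $u\in S\setminus\{v\}$, have prescribed labels.
\end{enumerate}
In (B2) each set $S\setminus\{v\}$ is listed in a fixed order. The \textit{kind} of $S$ records its size, the parities of its vertices, the classes of $S$ and $S\setminus\{v\}$ when defined, and whether $S$ is the vertex set of a clique of $\mathcal K$. There are boundedly many kinds. One label influences at most two terms in (B1) and at most $K$ terms in (B2), so the deviations in question are negligible.

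An \textit{apex} is an $\lab O$-slot $(v,\alpha)$ such that $\alpha<T$ and $\alpha$ has the parity of $v$.

\medskip\noindent\textit{Step 3. A private graph for each color.}
By (B1), a clique with $i$ vertices has $T\eta^i+O(D^{2/3})$ colors in which none of its slots is labeled $\lab M$. Assign it to one of these colors, uniformly and independently. Let $\Gamma_\alpha$ be the union of the cliques assigned to $\alpha$, and put $\rho=\theta D/(T\eta)\ge K^{38}$.

Consider a slot $(v,\alpha)$ not labeled $\lab M$. By (A2) and (B2), the following expectations hold up to an additive $o(1)$. The degree of $v$ in $\Gamma_\alpha$ has mean $\rho$. The number of assigned triangles at $v$ has mean at least $K^{-10}\rho/2$. The number of neighbors whose slot in color $\alpha$ is labeled $\lab P$, $\lab Q$ or $\lab O$ has mean $(2\sigma+\sigma^3)\rho$. If $\alpha<T$, the number of neighbors whose slot is an apex has mean $\sigma^3\rho/2\ge K^5/2$.

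By Chernoff's bound, each of the following fails with probability $\exp(-\Omega(K^5))$, which is negligible. So we may assume that they hold for all such slots.
\begin{enumerate}
\item[(C1)] $v$ has degree between $(1-\sigma)\rho$ and $(1+\sigma)\rho$ in $\Gamma_\alpha$, and lies in at least $K\sigma\rho/4$ of the triangles assigned to $\alpha$.
\item[(C2)] At most $3\sigma\rho$ neighbors $u$ of $v$ in $\Gamma_\alpha$ have $(u,\alpha)$ labeled $\lab P$, $\lab Q$ or $\lab O$.
\item[(C3)] If $\alpha<T$, then $(u,\alpha)$ is an apex for at least two neighbors $u$ of $v$ in $\Gamma_\alpha$.
\end{enumerate}

\noindent\textit{Step 4. Placing the switches.}
We apply Lemma \ref{lem_select} with two types of demands.

Each big set $S\in\mathcal W$ is a demand. Its options are the colors in which all slots of $S$ are labeled $\lab P$, and these slots are the resources. By (B1) it has $(1+o(1))T(\sigma\eta)^{|S|}$ options. By (A1) and (B2), these demands put a load $O(\tau D/(T\sigma\eta))=O(\sigma)$ on each $\lab P$-slot.

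Each apex $(v,\alpha)$ is also a demand. An option for it is a triple $vab\in\mathcal W$ with $ab\in R_3$, such that $\{\alpha,\alpha+1\}$ is a block labeled $\lab P$ at both $a$ and $b$. The resources are the triple $vab$, the pair $ab$, and the four slots of $a$ and $b$ in colors $\alpha$ and $\alpha+1$. By (A3) and (B2), each apex has $\Omega(\tau DK^{-5}\sigma^2\eta^2)$ options. By (A1) and (B2), a $\lab P$-slot belongs to $O(\tau D\sigma^4\eta^2)$ options of this type, giving a load $O(K^5\sigma^2)$. By (B1), a triple or a pair belongs to $O(KD\sigma^5\eta^3)$ options, giving a load $O(K^6\sigma)$.

All loads are $o(1)$, so we can choose disjoint options. Call the triple chosen for an apex its \textit{switch}, and leave the switches uncolored for now. Give every other big set of $\mathcal W$ the color chosen for it.

\medskip\noindent\textit{Step 5. The nibble.}
Let $A$ consist of the big sets of $\mathcal N$ and all $\lab M$-slots. Let $B_1$ consist of the pairs in $\mathcal N$, and $B_2$ of the pairs in $R_2$ and all $\lab Q$-slots.

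Let $G_1$ consist of all $[S,\alpha]$ with $S\in\mathcal N$ and all slots labeled $\lab M$, with weight $1/(T(1-\eta)^{|S|})$. By (B1), every $S\in\mathcal N$ has degree $1+O(D^{-1/3})$. By (B2) and (A1), an $\lab M$-slot $(v,\alpha)$ has degree
$$\frac{\deg_{\mathcal N}(v)}{T(1-\eta)}+O(D^{-1/3})=1+O(D^{-1/3}).$$

Let $G_2$ consist of all $[S,\alpha]$ where either $S\in\mathcal N$ is big and all slots are labeled $\lab Q$, or $S\in R_2$ and the two slots are labeled $\lab M$ and $\lab Q$. Give these edges weight $1/D$. The degrees in $B_2$ are at most one. By (A1), (B1) and (B2), the degrees in $A$ are at least $K^{-100k}\ge D^{-\zeta}$. All codegrees are $O(K/D)$.

Lemma \ref{lem_nibble} therefore extends our coloring so that all big sets of $\mathcal N$ are colored and all $\lab M$-slots are occupied. It uses only $\lab M$-slots and $\lab Q$-slots, and only sets from $\mathcal N\cup R_2$.

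\medskip\noindent\textit{Step 6. Completing the color classes.}
Process the colors $\alpha=1,\dots,T-1$ in order. When we reach $\alpha$, its occupied slots are those used in Steps 4 and 5, and possibly those of some switches belonging to color $\alpha-1$. None of them is a $\lab C$-slot or an apex. For each apex $(v,\alpha)$ with switch $vab$, set aside the slots $(a,\alpha)$ and $(b,\alpha)$, which are unoccupied by Step 4.

Let $Z$ be the set of vertices whose slot in color $\alpha$ is neither occupied nor set aside. Let $O\subseteq Z$ consist of those whose slot is an apex. By (C1) and (C2), the degrees in $\Gamma_\alpha[Z]$ lie between $(1-4\sigma)\rho$ and $h=(1+\sigma)\rho$, and every vertex retains at least $(K/4-3)\sigma\rho$ of its triangles. Together with (C3), this verifies the hypotheses of Lemma \ref{lem_tutte}. Hence $\Gamma_\alpha[Z]$ has a matching covering $Z\setminus O$, and we give its pairs color $\alpha$.

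Now take each apex $(v,\alpha)$, with switch $vab$. If the matching misses $v$, give $vab$ color $\alpha$. If it covers $v$, give $ab$ color $\alpha$ and $vab$ color $\alpha+1$. The latter is possible because the slots of $a$ and $b$ were reserved in Step 4, and $(v,\alpha+1)$ is an $\lab O$-slot that has not been used. Color $\alpha$ is now a perfect matching.

No set is colored twice. Indeed, the graphs $\Gamma_\alpha$ are edge-disjoint subgraphs of $R_1$, and distinct apexes have distinct switches and distinct pairs $ab\in R_3$. After color $T-1$ has been processed, all switches, and hence all big sets, are colored. \qed

\section{Concluding Remarks}

Several questions remain open.

\begin{itemize}
\item Does Conjecture \ref{conj} hold for every linear hypergraph of fixed rank and large maximum degree? Theorem \ref{thm_exact} leaves open the case where $H$ is not a graph but some vertex lies in more than $\Delta-\Delta^{1-c}$ pairs of $\hH$. It would also be interesting to know the least rank of a counterexample. By Example \ref{ex} it is at most $40$.

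\item What is the best exponent $c$ in Theorem \ref{thm_exact}? The families $K_n^{\le3}$ show that it cannot exceed $1/2$.

\item Although Chv\'atal's conjecture holds for all hereditary families, Theorem \ref{thm_ratio} does not extend to them with any constant. Replace each point of the projective space $PG(3,p)$ by a block of $m$ vertices, and let $\F$ be the hereditary closure of the planes. As $m\to\infty$, almost all members of $\F$ occupy more than a third of every block of some plane. Any three planes meet, so no three such members are pairwise disjoint. Hence $\chi'(\F)\ge(1-o(1))|\F|/2\ge(p-o(1))\Delta(\F)$. How fast can $\chi'/\Delta$ grow with the rank of a hereditary family?
\end{itemize}

\end{document}
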